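\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\wT}{\widehat T}
\newcommand{\wW}{\widetilde W}
\newcommand{\convd}{\stackrel{d}{\longrightarrow}}

\begin{document}
\title[Growth and fluctuations in critical FPP]{Growth and fluctuations in critical first passage percolation on random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
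Give the edges of a configuration model i.i.d.\ weights that vanish with probability $p_c$, the percolation threshold. For degrees with $3+\eta$ moments, Bhamidi, Durrett and Huang determined when the passage time between two typical vertices stays bounded, and made two conjectures about its growth when it does not. We treat every degree law with $0<p_c<1$ and every critical weight law. The passage time is bounded if and only if an explicit integral converges. Otherwise it lies asymptotically between $2$ and $2/\log 2$ times the truncated integral, and both constants are attained. Its fluctuations about a deterministic centring are always tight, and they have a limit law whenever the positive weights can be arbitrarily small. For degrees with a finite third moment or a power-law tail we give the centring explicitly, which proves sharp forms of both conjectures.
\end{abstract}
\maketitle

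\section{Introduction}

In first passage percolation (FPP) the edges of a graph carry i.i.d.\ weights $t_e\ge0$ with distribution function $F$, and one studies the least total weight of a path between two vertices. The model is \emph{critical} if $F(0)$ equals the bond percolation threshold $p_c$. The clusters of zero-weight edges are then large but do not percolate, and passage times depend delicately on $F$ just above zero.

On $\mathbb Z^2$, Zhang \cite{Zhang} discovered that the critical passage time from the origin to infinity can be finite or infinite. Damron, Lam and Wang \cite{DLW} showed that it is finite exactly when $\sum_kF^{-1}(p_c+2^{-k})<\infty$, and that the partial sums give the order of growth. Bhamidi, Durrett and Huang \cite{BDH} took up the question on the configuration model and found the criterion for boundedness under a moment condition on the degrees. Here we reduce that condition to the one needed for the problem to make sense, and we determine the passage time in the unbounded case as well.

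\subsection{Random graph setting}
We write ``whp'' for ``with probability tending to one'', and $f\asymp g$ if $f/g$ is bounded away from $0$ and $\infty$. Inverses of distribution functions are $F^{-1}(u)=\inf\{t:F(t)\ge u\}$.

Let $d_1,\dots,d_n$ be i.i.d.\ copies of a random variable $D\in\{0,1,2,\dots\}$ with mean $\mu>0$, and put $p_k=\pr(D=k)$. Vertex $i$ receives $d_i$ half-edges, and vertex $n$ receives one more if the total is odd. A uniform matching of the half-edges gives the multigraph $\cG_n$, whose edges then receive i.i.d.\ weights. Let $B$ have the law $\pr(B=k)=(k+1)p_{k+1}/\mu$, and put $\nu=\E B=\E[D(D-1)]/\mu$. The percolation threshold is $p_c=1/\nu$ \cite{Janson}.

\begin{ass}[In force throughout]\
\begin{enumerate}[\upshape({A}1)]
\item {\bf Non-trivial threshold:} $1<\nu<\infty$.
\item {\bf Critical mass at zero:} $\pr(t_e=0)=p_c$.
\end{enumerate}
\end{ass}

Let $\zeta$ have the law of $t_e$ given $t_e>0$, with distribution function $F_\zeta$, and set
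\[
a=\inf\{t:F_\zeta(t)>0\},\qquad \varphi(\lambda)=\E e^{-\lambda\zeta},\qquad \psi(\lambda)=-\log\varphi(\lambda).
\]
Let $T_n(u,v)$ be the least weight of a path from $u$ to $v$, with value $\infty$ if there is none. We write $T_n=T_n(1,2)$, and $\wT_n$ for $T_n$ conditioned to be finite. If $D\ge2$ a.s., then $T_n<\infty$ whp and the conditioning can be ignored.

The local limit of $\cG_n$ is the Galton--Watson tree $\cT$ in which the root has $D$ children, every other vertex has an independent copy of $B$ children, and the edges have i.i.d.\ weights. Its \emph{explosion time} $V\in[0,\infty]$ is the infimum of the $t$ for which infinitely many vertices lie within weighted distance $t$ of the root.

\subsection{Setting the stage}
The following results are the closest to ours.
\begin{enumerate}[(i)]
\item Call $F_\zeta$ \emph{min-summable} if $\int_1^\infty F_\zeta^{-1}(e^{-y})\,dy/y<\infty$. Assume $D\ge2$ and $\E D^{3+\eta}<\infty$ for some $\eta>0$. Theorem 2.1 of \cite{BDH} says that $T_n$ is tight if and only if $F_\zeta$ is min-summable, and that it then converges in law to a sum of two independent explosion times. No growth rate is proved in the other case. Conjectures 2.6 and 2.7 of \cite{BDH} concern the rate in two examples.
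\item For continuous weights and $\E[D^2\log D]<\infty$, the passage time minus a multiple of $\log n$ has a limit law \cite{BHH17}. For power-law degrees of infinite variance, the bounded case is treated in \cite{BHH10,BHK} and the leading term in the unbounded case is found in \cite{AK}. On scale-free preferential attachment graphs, \cite{JK} proves tight fluctuations under a condition on the weights.
\item On trees, the critical case goes back to Bramson \cite{Bramson}, who found the min-summability criterion and the leading term of the minimal displacement when $\E B^{2+\eta}<\infty$. Extensions are in \cite{DH,ADGO,AKMS}. Explosion tests for general offspring laws are classical for exponential lifetimes \cite{Harris}. They are due to Sevast'yanov and Vatutin for lifetimes that behave polynomially at zero; see \cite[Section 1]{ADGO}.
\end{enumerate}

\section{Results}
Let $g(u)=1-\E(1-u)^B$ for $u\in[0,1]$. This function is increasing and strictly concave, and its fixed points are $0$ and some $\xi\in(0,1]$. Put
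\begin{equation}\label{kappa}
\kappa(u)=\frac{\nu\, g^{-1}(u)/u-1}{\nu-1},\qquad 0<u\le\xi .
\end{equation}
Lemma \ref{lem:kappa} shows that $\kappa$ increases from $0$ to $1$ and that $\kappa(u)\asymp\E[D^2\min(uD,1)]$. For $u<\xi$ define $\lambda(u)>0$ by $\varphi(\lambda(u))=\kappa(u)$, and let
\[
I_n=\int_{n^{-1/2}}^{\xi/2}\frac{du}{u\,\lambda(u)},\qquad I_\infty=\lim_{n\to\infty}I_n .
\]

\subsection{Necessary and sufficient conditions for bounded passage times}

\begin{thm}\label{thm:main}\
\begin{enumerate}[\upshape(a)]
\item The sequence $\wT_n$ is tight if and only if $I_\infty<\infty$. In that case $\wT_n$ converges in law to $V_1+V_2$ conditioned to be finite, where $V_1,V_2$ are independent copies of $V$.
\item If $I_\infty=\infty$, then for every $\ep>0$, whp
\[
2-\ep\le \frac{\wT_n}{I_n}\le\frac2{\log2}+\ep .
\]
The ratio tends to $2$ in probability if $\zeta$ is exponential, and to $2/\log2$ if $\E D^3<\infty$.
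\end{enumerate}
\end{thm}

\begin{cor}\label{cor:crit}\
\begin{enumerate}[\upshape(a)]
\item Min-summability is always necessary for tightness of $\wT_n$. It is sufficient if $\E D^{2+\eta}<\infty$ for some $\eta>0$.
\item If $\zeta$ is exponential, then $\wT_n$ is tight if and only if $\E[D^2\log(1+D)]<\infty$. In either case $\wT_n-2I_n$ converges in law.
\end{enumerate}
\end{cor}

\begin{rem}
The exponential law is min-summable, so the criterion of \cite{BDH} fails under (A1) alone. For example, if $p_k\asymp k^{-3}(\log k)^{-\gamma}$ with $1<\gamma<2$, then $\kappa(u)\asymp(\log(1/u))^{1-\gamma}$ near zero, and exponential weights give passage times of order $(\log n)^{2-\gamma}$.
\end{rem}

\subsection{Fluctuations}
By Lemma \ref{lem:exist} there is a non-decreasing, right-continuous $G:\mathbb R\to[0,1]$ with
\begin{equation}\label{fix}
G(t)=g\big(\E\, G(t-t_e)\big),\qquad G(-\infty)=0,\quad G(\infty)=\xi .
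\end{equation}
Fix any such $G$. Let $W\in(-\infty,\infty]$ have distribution function $G$, and put
\[
b_n=-2\,G^{-1}(n^{-1/2}),\qquad \wW=\min_{1\le i\le D}(t_i+W_i).
\]
Here $D$, the copies $t_i$ of $t_e$ and the copies $W_i$ of $W$ are independent, and $\min\emptyset=\infty$.

\begin{thm}\label{thm:fluct}
The sequence $\wT_n-b_n$ is tight. If $a=0$, then $\wT_n-b_n\convd\Xi$, where $\Xi$ is the sum of two independent copies of $\wW$ conditioned to be finite. The limit is non-degenerate.
\end{thm}

The next theorem covers every degree law allowed in \cite{BDH}, and places no condition on $\zeta$.

\begin{thm}\label{thm:explicit}
Suppose that $\E D^3<\infty$ and put $\beta=2$, or that $\pr(D>x)\asymp x^{1-\tau}$ for $x\ge1$, with $\tau\in(3,4]$, and put $\beta=\tau-2$. Then
\[
\wT_n-\frac2{\log\beta}\int_1^{\log n}\frac{dy}{\psi^{-1}(y)}
\]
is tight. If $a=0$, it converges in law to $\Xi$ plus a constant.
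\end{thm}

\begin{cor}\label{cor:conj}
Let $D$ and $\beta$ be as in Theorem \ref{thm:explicit}.
\begin{enumerate}[\upshape(a)]
\item Suppose $F_\zeta(t)=e\cdot\exp(-\exp(t^{-\gamma}))$ for small $t>0$. Then the following converge in law:
\[
\wT_n-\frac{2\gamma}{(\gamma-1)\log\beta}(\log\log n)^{1-1/\gamma}\quad(\gamma>1),\qquad
\wT_n-\frac{2\log\log\log n}{\log\beta}\quad(\gamma=1).
\]
\item If $\zeta\equiv1$, then $\wT_n-2\log\log n/\log\beta$ is tight.
\end{enumerate}
\end{cor}

With $\beta=2$, these statements imply Conjectures 2.6 and 2.7 of \cite{BDH}, which predict a lower bound of order $(\log\log n)^{1-1/\gamma}$ in (a) and the leading term in (b). Finally, the hypothesis $a=0$ cannot be dropped from the limit law.

\begin{prop}\label{prop:nolimit}
If $D\equiv4$ and $\zeta\equiv1$, there is no sequence $c_n$ for which $T_n-c_n$ converges in law to a finite random variable.
\end{prop}

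\section{Discussion and related work}

\subsection{Proof techniques and overview}
As in \cite{BHH10,BHH17,BDH}, we grow smallest-weight clusters from both vertices and compare them with branching processes. In \cite{BDH} the clusters are stopped at size $n^{3/8}$ or less and joined through the largest zero-weight component. That step needs the scaling theory of the critical window, and hence a third moment. We instead average over the i.i.d.\ degrees, which keeps the coupling valid up to size $\ep\sqrt n$ with only two moments. At this size, zero-weight paths of bounded length already join the clusters, because the expected size of a critical zero-weight cluster is infinite.

It remains to find the time at which a branching process reaches size $m$. This is $-G^{-1}(1/m)$ plus a random shift. Equation \eqref{fix} is the classical equation for the law of an explosion time \cite{Grey,AKMS}, and we use solutions on the whole line when there is no explosion. Centring by a quantile is in the spirit of Seneta's norming \cite{Seneta}.

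The integral $I_n$ can be explained informally as follows. If $G(t-s)\approx G(t)e^{-\lambda s}$, then \eqref{fix} forces $\lambda=\lambda(G(t))$, so $G$ needs time about $I_n$ to climb from $n^{-1/2}$ to a constant. This approximation can be off by a factor of up to $1/\log2$, because $\log(1/G)$ can double across one edge.

For $a>0$ we prove tightness only, and do not classify the pairs $(D,\zeta)$ that have a limit law. We also do not study the hopcount.

\subsection{Critical scaling window}
It is argued informally in \cite{BDH} that passage times do not depend on the position within the window $p_c+O(n^{-1/3})$. Remark \ref{rem:window} confirms this. Theorems \ref{thm:main}, \ref{thm:fluct} and \ref{thm:explicit} hold unchanged if $\zeta$ is fixed and $\pr(t_e=0)=p_c+o(n^{-1/4})$.

\section{Proofs: Preliminary constructions and estimates}

\subsection{Overview}
This section constructs $G$, relates it to birth times in $\cT$, and couples $\cT$ to the graph. Section \ref{sec:fluct} proves Theorem \ref{thm:fluct}. Section \ref{sec:centring} estimates $b_n$, and Section \ref{sec:rest} deduces the other results. Constants $c,C$ may depend on the laws of $D$ and $\zeta$.

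\subsection{The fixed point equation}

\begin{lem}\label{lem:kappa}
The function $\kappa$ is continuous and strictly increasing, with $\kappa(0+)=0$ and $\kappa(\xi)=1$. Moreover:
\begin{enumerate}[\upshape(a)]
\item $\kappa(u)\asymp\E[D^2\min(uD,1)]$ on $(0,\xi]$. In particular $\kappa(u)\ge cu$.
\item $\kappa(u)-\kappa(u/e)\ge c\,(u/u_1)\big(\kappa(u_1)-\kappa(u)\big)$ for $0<u\le u_1\le\xi/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\bar g(v)=g(v)/v=\sum_{j\ge0}\pr(B>j)(1-v)^j$. It is convex and strictly decreasing, with $\bar g(0)=\nu$ and $\bar g(\xi)=1$. For $v=g^{-1}(u)\in[u/\nu,u]$ we have
\[
\kappa(u)=\frac{\nu-\bar g(v)}{(\nu-1)\bar g(v)},
\]
which gives the first assertions. Since $1-(1-v)^j\asymp\min(jv,1)$,
\[
\nu-\bar g(v)\asymp\E\sum_{j<B}\min(jv,1)\asymp\E[D^2\min(vD,1);D\ge3].
\]
The last expression is at least $cv$, while degrees below $3$ would contribute $O(v)$. This proves (a).

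For $u\le\xi/2$, both $\bar g(v)$ and $g'(v)$ are bounded away from $0$ and $\infty$. Hence $\kappa'(u)\asymp-\bar g'(v)$, and $-\bar g'$ is non-increasing. It follows that $\kappa(u_1)-\kappa(u)\le Cu_1\kappa'(u)$ and $\kappa(u)-\kappa(u/e)\ge cu\kappa'(u)$. This proves (b).
\end{proof}

\begin{lem}\label{lem:exist}
Equation \eqref{fix} has a non-decreasing, right-continuous solution.
\end{lem}

\begin{proof}
Take a weighted Galton--Watson tree with offspring law $B$ at every vertex, and mark its vertices independently with probability $\ep$. Let $\phi_\ep$ be the distribution function of the distance from the root to the marked set. Decomposing at the root gives
\[
|\phi_\ep(t)-g(\E\phi_\ep(t-t_e))|\le\ep\qquad\text{for all }t\in\mathbb R.
\]
The tree survives with probability $\xi$, so $\phi_\ep(\infty)\ge\xi$. Hence some translate $G_\ep$ of $\phi_\ep$ has $G_\ep(-1)\le\xi/2\le G_\ep(0)$. By Helly's theorem, $G_\ep$ converges pointwise along a sequence $\ep\to0$. By dominated convergence, the limit and its right-continuous version $G$ satisfy $G(t)=g(\E G(t-t_e))$. So $G(-\infty)$ and $G(\infty)$ are fixed points of $g$. They lie on opposite sides of $\xi/2$, so they equal $0$ and $\xi$.
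\end{proof}

Apply $g^{-1}$ to \eqref{fix} and separate the atom of $t_e$ at zero. With $\kappa(0)=0$, this gives
\begin{equation}\label{key}
\kappa(G(t))\,G(t)=\E\,G(t-\zeta),\qquad t\in\mathbb R .
\end{equation}
We use logarithmic coordinates. For $x\ge x_*:=\log(2/\xi)$ put
\[
\kappa_x=\kappa(e^{-x}),\quad y_x=-\log\kappa_x,\quad\lambda_x=\lambda(e^{-x})=\psi^{-1}(y_x),\quad r(x)=-G^{-1}(e^{-x}).
\]
Both $y_x$ and $\lambda_x$ increase to $\infty$, and $r$ is non-decreasing. We have $G(t)\ge e^{-x}$ if and only if $t\ge-r(x)$. Also $b_n=2r(\frac12\log n)$.

\begin{lem}[One step]\label{lem:step}
Let $A\subset(0,\infty)$ and $f:A\to[0,\infty)$ be Borel, with $\E[e^{-f(\zeta)};\zeta\in A]>\kappa_x$. Then $r(x+f(s))\le r(x)+s$ for some $s\in A$. In particular, for fixed $\delta>a$ and $h>0$,
\begin{equation}\label{slow}
r(x+h)-r(x)\le\delta\qquad\text{for all large }x .
\end{equation}
\end{lem}

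\begin{proof}
Let $t_1=-r(x)$. If there is no such $s$, then $G((t_1-s)-)\ge e^{-x-f(s)}$ for all $s\in A$. Letting $t\uparrow t_1$ in \eqref{key} gives
\[
\kappa_xe^{-x}\ge\E\,G((t_1-\zeta)-)\ge e^{-x}\,\E[e^{-f(\zeta)};\zeta\in A],
\]
a contradiction. For \eqref{slow}, take $A=(0,\delta]$ and $f\equiv h$, and use $\kappa_x\to0$.
\end{proof}

\subsection{The comparison branching process}
Let $S_v$ be the weighted distance from the root of $\cT$ to $v$. We explore $\cT$ as follows. Let $v_1$ be the root. Given $v_1,\dots,v_m$, let $\cA_m$ be the set of their children that are not among $v_1,\dots,v_m$. Let $v_{m+1}$ minimise $S_v$ over $\cA_m$, with ties broken lexicographically. Put $\tau_m=S_{v_m}$. If $\cT$ has fewer than $m$ vertices, put $\tau_m=\infty$ and $\cA_m=\emptyset$. Then $\tau_m\uparrow V$. Given the first $m$ steps, the subtrees rooted in $\cA_m$ are i.i.d.\ Galton--Watson trees with offspring law $B$.

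Fix $\delta>a$. Call a vertex \emph{light} if the edge to its parent has weight at most $\delta$. Every $v\in\cA_m$ has $S_v\ge\tau_m$, and every light $v\in\cA_m$ has $S_v\le\tau_m+\delta$.

\begin{lem}\label{lem:light}
There is $c=c(\delta)>0$ such that whp as $m\to\infty$, either $\tau_m=\infty$ or the following hold: $|\cA_m|\le\nu m$; at least $cm$ vertices of $\cA_m$ are light; and these have at least $cm$ children in total.
\end{lem}

\begin{proof}
The weighted families of $v_2,v_3,\dots$ can be read off from one i.i.d.\ sequence. By the law of large numbers, $v_1,\dots,v_m$ have $(\nu+o(1))m$ children, of which $(\nu F(\delta)+o(1))m$ are light. Exactly $m-1$ of the children have been explored, and $\nu F(\delta)>\nu p_c=1$. This proves the first two claims. The third follows from the law of large numbers applied to the unexplored families.
\end{proof}

\begin{prop}[Birth times]\label{prop:birth}
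For each $m$ there is a copy $\wW^{(m)}$ of $\wW$, coupled with $\cT$, such that $\wW^{(m)}=\infty$ on $\{\tau_m=\infty\}$ and
\[
\pr\big(\tau_m<\infty,\ |\tau_m-r(\log m)-\wW^{(m)}|>2\delta\big)\to0\qquad(m\to\infty).
\]
\end{prop}

\begin{proof}
Attach i.i.d.\ copies $W_v$ of $W$ to the vertices, independently of $\cT$, and put
\[
\wW^{(m)}=\min_{v\in\cA_m}(S_v+W_v).
\]
Then $\wW^{(1)}$ has the law of $\wW$. Passing from $m$ to $m+1$ replaces $W_{v_{m+1}}$ by $\min_{i\le B}(t_i+W_i)$, which has the same law by \eqref{fix}. So every $\wW^{(m)}$ has the law of $\wW$.

Let $x=\log m$, fix $K>0$, and condition on a tree with the properties in Lemma \ref{lem:light}. The probability that some $v\in\cA_m$ has $W_v<-r(x+K)$ is at most $\nu e^{-K}$. The probability that no light $v\in\cA_m$ has $W_v\le-r(x-K)$ is at most $\exp(-ce^K)$. Outside these events, \eqref{slow} gives for large $m$
\[
\tau_m-r(x)-\delta\le\wW^{(m)}\le\tau_m-r(x)+2\delta .
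\]
Let $m\to\infty$ and then $K\to\infty$.
\end{proof}

\subsection{Coupling the smallest-weight graphs with branching processes}
Let $\cT[m]$ be the ordered weighted tree formed by $v_1,\dots,v_m$ and their children, together with the degrees of all these vertices. If $\cT$ has fewer than $m$ vertices, let $\cT[m]=\cT$.

Number the half-edges at each vertex of $\cG_n$, and run the same exploration for $m$ steps from vertex $1$ and then from vertex $2$. To explore a vertex, we pair its free half-edges in order and reveal the weights of the new edges and the degrees of the vertices reached. These vertices, and the two roots, are called \emph{discovered}. The exploration \emph{fails} if it pairs a half-edge to a discovered vertex or to vertex $n$. If it succeeds, it produces two disjoint trees.

\begin{prop}\label{prop:couple}
The graph can be coupled with independent copies $\cT^1,\cT^2$ of $\cT$ so that, with probability at least $1-Cm/\sqrt n$, the exploration succeeds and produces $(\cT^1[m],\cT^2[m])$.
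\end{prop}

\begin{proof}
Fix a possible outcome, with root degrees $e',e''$ and with $k$ other vertices of degrees $e_1,\dots,e_k$. Let $\Sigma\ge k$ be the sum of all these degrees. Its weights have the same density in the tree and in the graph. Apart from that density, the outcome has probability $p_{e'}p_{e''}\prod_{i}(e_ip_{e_i}/\mu)$ in the trees.

In the graph, we choose $k$ distinct labels from $\{3,\dots,n-1\}$ and an incoming half-edge at each of these vertices. So the probability is
\[
p_{e'}p_{e''}\prod_{i=1}^k\big((n-2-i)\,e_ip_{e_i}\big)\cdot\E\prod_{j=1}^k\frac1{L-2j+1},
\]
where $L$ is the total number of half-edges given the $k+2$ prescribed degrees. Since $\E L\le\mu n+\Sigma+1$, Jensen's inequality bounds the expectation below by $(\mu n+\Sigma+1)^{-k}$. The ratio of the graph probability to the tree probability is therefore at least
\[
1-\frac{k(k+2)}n-\frac{k(\Sigma+1)}{\mu n}\ge1-\frac{C\Sigma^2}n .
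\]
For the trees, $\E\Sigma\le Cm$ because $\E B<\infty$. So the coupling can be made to fail with probability at most $\E\min(1,C\Sigma^2/n)\le C\,\E\Sigma/\sqrt n\le Cm/\sqrt n$.
\end{proof}

\section{Proof of Theorem \ref{thm:fluct}}\label{sec:fluct}
Fix $\delta>a$ and $\ep>0$, and let $m=\lfloor\ep\sqrt n\rfloor$. We work on the event of Proposition \ref{prop:couple}, which has probability at least $1-C\ep$. Superscripts refer to the two trees.

\subsection{Lower bound on the passage time}
All edges at explored vertices belong to the two discovered trees, which are disjoint. So a path from $1$ to $2$ contains a segment in the first tree from $1$ to $\cA_m^1$, and a segment in the second tree from $\cA^2_m$ to $2$. Hence
\begin{equation}\label{lb}
T_n\ge\tau^1_m+\tau^2_m .
\end{equation}
This includes the case where the right side is infinite.

\subsection{Upper bound on the passage time}
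Suppose that $\tau_m^1$ and $\tau_m^2$ are finite.

\subsubsection*{Step 1: Half-edges close to the roots}
By Lemma \ref{lem:light}, whp we can choose a set $H_i$ of $\lfloor cm\rfloor$ free half-edges at light vertices of $\cA_m^i$, for $i=1,2$. Condition on the exploration and on all degrees. The free half-edges, say $\ell$ in number, are then matched uniformly, and the new edges have i.i.d.\ weights.

Fix integers $\Delta$ and $N$, and let $\cU$ be the set of undiscovered vertices of degree at most $\Delta$. The exploration meets a number of half-edges of order at most $\sqrt n$ in probability. So, by the law of large numbers, in probability
\[
\frac\ell n\to\mu,\qquad\frac1\ell\sum_{v\in\cU}d_v(d_v-1)\to\nu_\Delta:=\frac{\E[D(D-1);D\le\Delta]}{\mu}.
\]
The conditional moments below converge in the same sense.

\subsubsection*{Step 2: A zero-weight path between the clusters}
A \emph{bridge} consists of a half-edge in $H_1$, a sequence of $j$ distinct vertices of $\cU$ with $0\le j<N$, an ordered pair of distinct half-edges at each of them, and a half-edge in $H_2$. It prescribes $j+1$ pairs of half-edges, and it is \emph{open} if these all form edges of weight zero. For fixed $i$, any $i$ disjoint pairs do so with probability $(1+o(1))(p_c/\ell)^i$. So the number $Z$ of open bridges satisfies
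\[
\E Z\to\Theta:=\frac{c^2\ep^2p_c}\mu\sum_{j<N}(p_c\nu_\Delta)^j .
\]

Two bridges without a common pair are either incompatible or asymptotically independent. Their contribution to $\E Z^2$ is at most $\Theta^2+o(1)$.

Next fix an open bridge $\pi$, and consider compatible bridges $\pi'\ne\pi$ that share a pair with it. There are $O(1)$ choices for the shared pairs and their positions in $\pi'$. The other pairs of $\pi'$ form one or more maximal runs. Consider a run of $i$ pairs. There are $O(n^{i-1})$ choices for its inner vertices and their half-edges. At least one of its ends is next to a shared pair and has $O(1)$ choices, and the other end has $O(\sqrt n)$ choices. The run is open with probability $O(n^{-i})$. So each run contributes a factor $O(n^{-1/2})$, and all such pairs $(\pi,\pi')$ contribute $o(1)$ to $\E Z^2$.

It follows that $\operatorname{Var}Z\le\Theta+o(1)$, and so $\pr(Z=0)\le1/\Theta+o(1)$. Since $p_c\nu_\Delta\to1$ as $\Delta\to\infty$, we can make $\Theta$ arbitrarily large by choosing $N$ and $\Delta$. Hence whp a zero-weight path joins $H_1$ to $H_2$, and
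\begin{equation}\label{ub}
T_n\le\tau_m^1+\tau_m^2+2\delta .
\end{equation}

\subsubsection*{Step 3: Conclusion}
Apply Proposition \ref{prop:birth} to each tree to obtain independent copies $\wW_1,\wW_2$ of $\wW$. By \eqref{slow}, $|2r(\log m)-b_n|\le2\delta$ for large $n$. Together with \eqref{lb} and \eqref{ub}, this shows the following. With probability at least $1-C\ep-o(1)$, either $T_n=\wW_1+\wW_2=\infty$, or both are finite and
\[
|T_n-b_n-\wW_1-\wW_2|\le8\delta .
\]
As $\ep$ is arbitrary, $\pr(T_n<\infty)\to\pr(\wW<\infty)^2>0$, and $\wT_n-b_n$ is tight. If $a=0$ then $\delta>0$ is arbitrary too, and convergence in law follows.

Finally, $\pr(\wW\le t)$ is a strictly increasing function of $\pr(t_e+W\le t)$. Since $t_e$ is not constant, $\wW$ is not constant on $\{\wW<\infty\}$. \qed

\begin{rem}\label{rem:window}
Suppose that $\pr(t_e=0)=p_c+\theta_n$ with $\theta_n=o(n^{-1/4})$. For fixed $K$, this changes the law of $K\sqrt n$ independent weights by $O(n^{1/4}|\theta_n|)=o(1)$ in total variation. The exploration reveals no more than this many weights with probability $1-O(1/K)$, so Proposition \ref{prop:couple} holds with an extra error $o(1)$. Step 2 needs only $\theta_n\to0$. The remaining proofs of the three theorems concern only $G$ and $\cT$, which are still defined from the critical law.
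\end{rem}

\section{Estimates on the centring}\label{sec:centring}
Put $X(t)=-\log G(t)$, which is non-increasing and right-continuous. By \eqref{key} and Lemma \ref{lem:kappa}(a), $cG(t)^2\le G(t-)$. Hence, for large $x_0$,
\begin{equation}\label{start}
x_0/3\le X(t_0)\le x_0,\qquad\text{where }t_0=-r(x_0).
\end{equation}
Upper bounds on $r$ will come from Lemma \ref{lem:step}, and lower bounds from the next lemma.

\begin{lem}\label{lem:chain}
Let $x_0,t_0$ be as in \eqref{start}, let $R>0$, and let $\Phi$ be continuous and non-decreasing on $[x_0/3,\infty)$. Suppose that for every $t\le t_0$ with $X(t)<\infty$ there is $s>0$ with $X(t-s)<\infty$ and
\[
\Phi(X(t-s))-\Phi(X(t))\le\min(s,R).
\]
Then $r(x)-r(x_0)\ge\Phi(x)-\Phi(x_0)-R$ for all $x\ge x_0$.
\end{lem}

\begin{proof}
Consider the set of $t\le t_0$ with $X(t)\le x$ and $t+\Phi(X(t))\le t_0+\Phi(x_0)$. It contains $t_0$ and is bounded below by $-r(x)$. By right-continuity it has a least element $t^*$. Take the $s$ given by the hypothesis at $t^*$. Then $t^*-s$ satisfies the second condition, so $X(t^*-s)>x$ by minimality. Hence $\Phi(x)\le\Phi(X(t^*))+R$, and
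\[
-r(x)\le t^*\le t_0+\Phi(x_0)-\Phi(x)+R .\qedhere
\]
\end{proof}

\subsection{General degrees}
Let $I(x)=\int_{x_*}^xdv/\lambda_v$, so that $I_n=I(\frac12\log n)$.

\begin{prop}\label{prop:general}
For every $\ep>0$ there is $C_\ep$ such that for all $x\ge x_*$,
\[
(1-\ep)I(x)-C_\ep\le r(x)\le\Big(\frac1{\log2}+\ep\Big)I(x)+C_\ep .
\]
\end{prop}

\begin{proof}
Define $Y$ by
\[
e^{-Y(\lambda)}=\varphi(\lambda)-\varphi(\lambda+1)=\E[(1-e^{-\zeta})e^{-\lambda\zeta}].
\]
It is positive, concave and increases to $\infty$, so $Y(\lambda)/\lambda$ is non-increasing. Write $Y_x=Y(\lambda_x)$ and $\omega_x=Y_x/\lambda_x$. We take $\ep<1/2$ and $x_0$ large in terms of $\ep$.

\emph{Lower bound.} Choose $R$ with $F_\zeta(R/2)>0$. Then $Y(\lambda)\le\lambda R/2+C$, so for large $\lambda$
\[
\E e^{-(\lambda+1)\min(\zeta,R)}\le\varphi(\lambda)-e^{-Y(\lambda)}+e^{-\lambda R}<\varphi(\lambda).
\]
Let $t\le t_0$ with $X=X(t)<\infty$. By \eqref{key}, $\E\,G(t-\min(\zeta,R))\ge\varphi(\lambda_X)G(t)$. So some $s\in(0,R]$ has $G(t-s)\ge G(t)e^{-(\lambda_X+1)s}$, that is, $X(t-s)-X\le(\lambda_X+1)s$. Hence Lemma \ref{lem:chain} applies with $\Phi(x)=\int_{x_*}^xdv/(\lambda_v+1)$. The lower bound follows since $\lambda_v\to\infty$.

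\emph{Upper bound.} For $x\ge x_0$ choose $s_0>0$ with $F_\zeta(s_0)\le e^{-Y_x}/4$. Let
\[
f(s)=(\lambda_x-1)s,\qquad A=\big[s_0,\ (Y_x+\log4)/(\lambda_x-1)\big].
\]
Then $\E[e^{-f(\zeta)};\zeta\in A]\ge\varphi(\lambda_x-1)-e^{-Y_x}/2>\kappa_x$. Lemma \ref{lem:step} gives a step from $x$ to $x+h$ with
\begin{equation}\label{stepbound}
0<h\le Y_x+\log4,\qquad r(x+h)-r(x)\le\frac h{\lambda_x-1}\le(1+\ep)\frac h{\lambda_x}.
\end{equation}
We can take $s_0$, and hence $h$, bounded below on compact sets of $x$. So successive steps from $x_0$ go to infinity. Call $h/\lambda_x$ the \emph{cost} of a step. It is at most $2\omega_x\le2\omega_{x_0}$. We sort the steps into four kinds, assigning each to the first that applies.

(i) $\lambda_{x+h}\le(1+\ep)\lambda_x$. The cost is at most $(1+\ep)(I(x+h)-I(x))$.

(ii) $h\le\sqrt{\lambda_x}$. The cost is at most $\lambda_x^{-1/2}$. As (i) fails, $\lambda_x$ grows geometrically along these steps, so their total cost is finite.

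(iii) $\omega_{x+h+1}<(1-\ep)\omega_x$. The cost is at most $(2/\ep)(\omega_x-\omega_{x+h+1})$. Since $h>1$, the intervals $[x,x+h+1)$ of these steps cover each point at most twice. So their total cost is at most $4\omega_{x_0}/\ep$.

(iv) The remaining steps. For these, $Y_x\ge\sqrt{\lambda_x}-\log4$, and $Y(\lambda)\ge(1-\ep)\omega_x\lambda$ for all $\lambda\le\lambda_{x+h+1}$. We claim that
\begin{equation}\label{lip}
\lambda_{x+v}\le\frac{1+\ep}{1-\ep}\,\lambda_x\Big(1+\frac v{Y_x}\Big),\qquad0\le v\le h .
\end{equation}
This is clear if $\lambda_{x+v}<\lambda_x+1$. Otherwise $\kappa_x-\kappa_{x+v}\ge e^{-Y_x}$, and Lemma \ref{lem:kappa}(b) gives
\[
\kappa_{x+v}-\kappa_{x+v+1}\ge c\,e^{-v-Y_x}.
\]
On the other hand, the left side is $\varphi(\lambda_{x+v})-\varphi(\lambda_{x+v+1})$. Splitting this into unit increments and using $\omega_x\ge1/\lambda_x$,
\[
\kappa_{x+v}-\kappa_{x+v+1}\le\sum_{j\ge0}e^{-(1-\ep)\omega_x(\lambda_{x+v}+j)}\le4\lambda_x\,e^{-(1-\ep)\omega_x\lambda_{x+v}}.
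\]
Thus $(1-\ep)\omega_x\lambda_{x+v}\le Y_x+v+\log(4\lambda_x/c)\le(1+\ep)(Y_x+v)$, which is \eqref{lip}. Since $h\le(1+\ep)Y_x$, integrating the reciprocal of \eqref{lip} gives
\[
I(x+h)-I(x)\ge\frac{1-\ep}{1+\ep}\,\frac{Y_x}{\lambda_x}\log\Big(1+\frac h{Y_x}\Big)\ge\frac{(1-\ep)\log2}{(1+\ep)^2}\cdot\frac h{\lambda_x}.
\]

Now sum \eqref{stepbound} over the steps needed to pass a given level. The last of them has bounded cost. The upper bound follows after renaming $\ep$.
\end{proof}

\subsection{Degrees with a third moment or a power-law tail}
Let $\sigma(y)=y/\psi^{-1}(y)$. Since $\psi$ is concave, $\psi(0)=0$ and $\psi(\lambda)/\lambda\to a$, the function $\sigma$ is non-increasing with limit $a$. Put
\[
J(x)=\frac1{\log\beta}\int_1^x\sigma(y)\,\frac{dy}y .
\]
Under the hypotheses of Theorem \ref{thm:explicit}, Lemma \ref{lem:kappa}(a) gives $\kappa(u)\asymp u^{\beta-1}$ near zero, with an extra factor $\log(1/u)$ when $\tau=4$. In all cases
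\begin{equation}\label{reg}
y_x=(\beta-1)x+O(\log x).
\end{equation}

\begin{prop}\label{prop:explicit}
If \eqref{reg} holds with $\beta\in(1,2]$, then $r-J$ is bounded. If also $a=0$, then $r(x)-J(x)$ converges as $x\to\infty$.
\end{prop}

\begin{proof}
Write $\ell_x=(\log x)/x$ and $\theta=(\beta-1)/8$, and let $x_0$ be large.

\emph{Upper bound.} For $x\ge x_0$ put $y=y_x/2$ and $\lambda=\psi^{-1}(y)$, and let
\[
f(s)=y-\log2+\lambda s,\qquad A=\big(0,\ (y+\log4)/\lambda\big].
\]
Then $\E[e^{-f(\zeta)};\zeta\in A]\ge2e^{-y}\cdot\frac34e^{-y}>\kappa_x$. Lemma \ref{lem:step} gives $s\in A$ such that $x'=x+f(s)$ satisfies $r(x')-r(x)\le s$. Write $s=\sigma(y)w$, where $w=\lambda s/y\in(0,1+O(1/x)]$. By \eqref{reg},
\[
x'/x=1+(\beta-1)(1+w)/2+O(\ell_x).
\]
So $(3+\beta)/4\le x'/x\le3$. Since $\log_\beta(1+(\beta-1)q)\ge q$ for $q\in[0,1]$, we also have $w\le\log_\beta(x'/x)+O(\ell_x)$. Moreover $\sigma(y)\le\sigma(\theta v)$ for $v\in[x,x']$. Hence
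\[
r(x')-r(x)\le J(\theta x')-J(\theta x)+O(\ell_x).
\]
Iterate from $x_0$ until a given $x$ is passed. The points grow geometrically, so the errors add up to $O(\ell_{x_0})$. The last point is at most $3x\le x/\theta$. Therefore
\begin{equation}\label{Jup}
r(x)-r(x_0)\le J(x)-J(\theta x_0)+O(\ell_{x_0}),\qquad x\ge x_0 .
\end{equation}

\emph{Lower bound.} Let $t\le t_0$ with $X=X(t)<\infty$, and put $\lambda=\psi^{-1}(4X)$. By \eqref{key},
\[
\E\,G(t-\zeta)=e^{-X-y_X}=\E\big[\tfrac12e^{-X-y_X}(1+e^{4X-\lambda\zeta})\big].
\]
So some $s>0$ has $G(t-s)\ge\frac12e^{-X-y_X}(1+e^{4X-\lambda s})$. Put $\rho=X(t-s)/X\ge1$ and $\beta'=\beta+C_0\ell_X\le3$, where $C_0$ is a large constant. By \eqref{reg}, $\rho\le\beta'$ and $\lambda s\ge(4-\beta'+\rho)X$. Using the concavity of the logarithm and $\beta'\log\beta'\le4$,
\[
s\ge\sigma(4X)\Big(1-\frac{\beta'-\rho}4\Big)\ge\sigma(4X)\frac{\log\rho}{\log\beta'} .
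\]
The right side is at most $\sigma(x_0)$ by \eqref{start}. It is at least $\Phi(\rho X)-\Phi(X)$, where
\[
\Phi(x)=\int_{x_0/3}^x\frac{\sigma(4v)}{\log(\beta+3C_0\ell_v)}\,\frac{dv}v .
\]
So Lemma \ref{lem:chain} applies with $R=\sigma(x_0)$, and gives
\begin{equation}\label{Jlow}
r(x)-r(x_0)\ge J(4x)-J(4x_0)-\sigma(x_0)-O(\ell_{x_0}),\qquad x\ge x_0 .
\end{equation}
By \eqref{Jup} and \eqref{Jlow}, the oscillation of $r-J$ on $[x_0,\infty)$ is at most $C(\sigma(\theta x_0)+\ell_{x_0})$. This is finite, and it tends to zero as $x_0\to\infty$ if $a=0$.
\end{proof}

\section{Proofs of the remaining results}\label{sec:rest}

\subsection{Proof of Theorem \ref{thm:explicit}}
We have $b_n=2r(\frac12\log n)$ and $0\le J(\log n)-J(\frac12\log n)\le C\sigma(\frac12\log n)$. By Proposition \ref{prop:explicit}, $b_n-2J(\log n)$ is bounded, and it converges if $a=0$. Now apply Theorem \ref{thm:fluct}. \qed

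\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:crit}}
By Proposition \ref{prop:general},
\[
(2-\ep)I_n-C_\ep\le b_n\le(2/\log2+\ep)I_n+C_\ep .
\]
With Theorem \ref{thm:fluct}, this gives the tightness criterion and the two bounds in Theorem \ref{thm:main}(b).

Suppose $I_\infty<\infty$. Since $y_x\le x+C$ and $\psi^{-1}(y)\le y/a$ when $a>0$, we must have $a=0$. Also $r(\infty)<\infty$, and we translate $G$ so that $r(\infty)=0$. Then $b_n\to0$. Proposition \ref{prop:birth} gives $\tau_m\convd\wW$, so $\wW$ has the law of $V$. Theorem \ref{thm:fluct} now completes the proof of Theorem \ref{thm:main}(a).

If $\E D^3<\infty$, then $y_x=x+O(1)$, so $I_n=\int_1^{\log n}dy/\psi^{-1}(y)+O(1)$. When $I_\infty=\infty$, Theorem \ref{thm:explicit} then shows that $\wT_n/I_n\to2/\log2$.

Next let $\zeta$ be exponential. By scaling we may take its mean to be $1$, so that $1/\lambda(u)=\kappa(u)/(1-\kappa(u))$. By Lemma \ref{lem:kappa}(a), $I_\infty<\infty$ if and only if
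\[
\E\Big[D^2\int_0^1\min(uD,1)\frac{du}u\Big]=\E[D^2(1+\log D);D\ge1]<\infty .
\]
Equation \eqref{key} reads $\kappa(G(t))G(t)=\int_{-\infty}^tG(s)e^{s-t}ds$. So $G$ is continuous, and $(\kappa(G)G)'=(1-\kappa(G))G$. Hence
\[
(G^{-1})'(u)=\frac1{u\lambda(u)}+\frac{\kappa'(u)}{1-\kappa(u)},\qquad0<u<\xi .
\]
The last term is integrable at zero, so $b_n-2I_n$ converges. This proves Corollary \ref{cor:crit}(b) and completes the proof of Theorem \ref{thm:main}(b).

For Corollary \ref{cor:crit}(a), put $q(z)=F_\zeta^{-1}(e^{-z})$. Then $e^{-z-\lambda q(z)}\le\varphi(\lambda)\le e^{-z}+e^{-\lambda q(z)}$ for all $z>0$. Taking $\lambda=\psi^{-1}(y)$ gives
\begin{equation}\label{quant}
\frac{y}{y+\log2}\,q(y+\log2)\le\sigma(y)\le\frac y{y-z}\,q(z),\qquad0<z<y .
\end{equation}
With $z=y/2$, this shows that min-summability is equivalent to $\int_1^\infty dy/\psi^{-1}(y)<\infty$. By Lemma \ref{lem:kappa}(a), $y_x\le x+C$ always, and $y_x\ge\eta x-C$ if $\E D^{2+\eta}<\infty$ with $\eta\in(0,1]$. Since $I_\infty=\int_{x_*}^\infty dx/\psi^{-1}(y_x)$, the claim follows. \qed

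\subsection{Proof of Corollary \ref{cor:conj}}
In (a), $a=0$ and $q(y)=(\log(1+y))^{-1/\gamma}$ for large $y$. Taking $z=y/(\log y)^2$ in \eqref{quant} gives
\[
\sigma(y)=(\log y)^{-1/\gamma}\big(1+O(\log\log y/\log y)\big).
\]
The error term is integrable at infinity against $dy/y$. So $2J(\log n)$ differs from the stated centring by a convergent sequence. In (b), $\psi^{-1}(y)=y$. Both parts now follow from Theorem \ref{thm:explicit}. \qed

\subsection{Proof of Proposition \ref{prop:nolimit}}
Let $U$ be a uniform vertex, independent of the weighted graph. By Corollary \ref{cor:conj}(b) and exchangeability, whp $T_n(1,U)+T_n(U,2)>T_n(1,2)$. So whp no optimal path from $1$ to $2$ visits $U$.

Two new half-edges can be inserted into a uniform matching of $L$ half-edges as follows. With probability $1/(L+1)$, pair them with each other. Otherwise, break a uniform pair and match its members to the new half-edges in random order. The result is again uniform. Doing this twice couples $\cG_n$ with $\cG_{n+1}$. Outside an event of probability $O(1/n)$, two uniform edges are deleted and their ends are joined to vertex $n+1$. Give the new edges fresh weights and keep all other weights.

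Whp the optimal paths in $\cG_n$ avoid the deleted edges, and those in $\cG_{n+1}$ avoid vertex $n+1$. Hence $T_n=T_{n+1}$ whp. Suppose that $T_n-c_n$ converges in law to a finite $\Xi'$. Then $c_{n+1}-c_n\to0$ and $c_n\to\infty$, so every $\theta\in[0,1)$ is a limit point of $c_n$ modulo $1$. As $T_n$ is an integer whp, $\Xi'+\theta\in\mathbb Z$ a.s.\ for each $\theta$. This is impossible. \qed

\end{document}
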